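\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ev}{ev}
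\DeclareMathOperator{\Hom}{Hom}

\title[Integral spherical functions of symmetric forms]{Integral spherical functions of symmetric forms and Hironaka's conjecture at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field with residue field $\F_q$, where $p=2$ is allowed. We prove that the spherical functions on nondegenerate symmetric $r\times r$ matrices form a free Hecke module, for every $r$ and every coefficient ring, if and only if $q>2$. The rank is then $\#(F^\times/F^{\times2})^r$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Fix any prime $p$ and a finite extension $F/\Q_p$, with ring of integers $\OO$ and residue field $\F_q$. For $r\ge1$, the group $G=\mathrm{GL}_r(F)$ acts by congruence on
\[
X=\mathrm{Sym}_{r\times r}(F)\cap\mathrm{GL}_r(F).
\]
Put $K=\mathrm{GL}_r(\OO)$. For a nonzero commutative ring $R$, the finitely supported functions $X/K\to R$ form a module $\cS(X/K,R)$ over the Hecke algebra $\cH(G,K,R)$.

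For odd $p$, Hironaka \cite{H1} conjectured that $\cS(X/K,\CC)$ is free of rank $4^r$, and settled the case $r\le2$. Corato-Zanarella \cite[Theorem A]{CZ} proved the conjecture for all $r$, and for all $R$ with $2\in R^\times$. That theorem excludes the prime $2$ both in the field and in the coefficients. We determine the fields for which no exclusion is needed.

\begin{theoremA}
Let $F$ be a finite extension of $\Q_p$ with residue field $\F_q$.
\begin{enumerate}
\item If $q>2$, then for all $r$ and $R$ the $\cH(G,K,R)$-module $\cS(X/K,R)$ is free of rank $\#(F^\times/F^{\times2})^r$.
\item If $q=2$, $r\ge12$ and $2\notin R^\times$, then $\cS(X/K,R)$ is not flat over $\cH(G,K,R)$.
\end{enumerate}
\end{theoremA}

So the integral form of the conjecture fails exactly for the totally ramified extensions of $\Q_2$, including $\Q_2$ itself. The failure is a torsion phenomenon: in Appendix \ref{app} we check by standard methods that freeness holds for every $F$ when $R$ is a $\Q$-algebra. For $q=2$ we do not determine the least $r$ at which flatness fails, and we do not treat coefficients of odd characteristic.

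With complex coefficients, Sakellaridis \cite{Sa} proved finite generation and torsion-freeness for a wide class of spherical varieties. Chen and Li \cite{CL} recently found the unramified Plancherel formula of $X$ for odd $p$, and spherical functions over $2$-adic fields were studied by Hironaka \cite{H2}. The residue field $\F_2$ is also the exception in the chain lemma for orthogonal bases over local rings; see Rogers and Schlichting \cite{RS}.

\subsection{Strategy and structure of the paper}
As in \cite{CZ}, and in the work of Aizenbud and Sayag \cite{AS} on Hermitian forms, we deduce freeness from the leading terms of Hecke operators. For $p=2$ we order lattices by the invariants of Beli's bases of norm generators \cite{B1,B2}. Leading terms are then functions on the finite set $(F^\times/F^{\times2})^r$, and the Hecke operators become inclusions between groups of such functions. For odd $p$ this gives the theorem in a few lines.

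For $p=2$ we use Beli's classification to write down generators and relations. The relations are governed by complexes of walks in which consecutive vertices either have different colors in $\F_q$ or are coupled by the Hilbert symbol. For $q\ge4$ these complexes have homology only in the top degree, and an Euler characteristic shows that the number of generators equals the rank. For $q=2$ there is an extra relation among leading terms in rank $4$. We remove its error terms by adjoining four vectors at each end.

Section \ref{s:walks} treats the complexes of walks, and Section \ref{s:lattices} computes leading terms. Section \ref{s:models} describes them for $p=2$. Theorem A is proved in Section \ref{s:hecke}.

\subsection{Notations}

\subsubsection*{$p$-adic fields}
Let $\p=\varpi\OO$ be the maximal ideal and $e=\ord2$. We write $S=F^\times/F^{\times2}$ additively. It has $4q^e$ elements, and the Hilbert symbol is a perfect symmetric pairing $\la\cdot,\cdot\ra\colon S\times S\to\F_2$. Let $\df(x)$ be the order of the relative quadratic defect of $x\in S$.

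Suppose $p=2$ and put $m=e+2$. Let $S^0=S$, let $S^1$ be the group of classes of units, and let $S^n=\{x:\df(x)\ge2n-2\}$ for $2\le n\le m$. Let $\nu(x)$ be the largest $n\le m$ with $x\in S^n$. The following facts are standard \cite[\S63]{OM}, \cite[\S1]{B1}. We have $S^{m-1}=\{0,\Delta\}$, with $\Delta$ the unramified class, $S^m=0$, and $(S^n)^\perp=S^{m-n}$. For $1\le n\le e$ we have $[S^n:S^{n+1}]=q$, and $\df(x)=2n-1$ if $\nu(x)=n$.

\subsubsection*{Lattices}
We identify $X/K$ with the set of isometry classes of $\OO$-lattices $L$ of rank $r$ with a nondegenerate symmetric form $B\colon L\times L\to F$, and put $Q(v)=B(v,v)$. The \emph{scale} and \emph{norm} of $L$ are the ideals generated by $B(L,L)$ and $Q(L)$. The orders of the elementary divisors of a Gram matrix are $\lmin=\lambda_1\le\dots\le\lambda_r=\lmax$. For $0\le k\le r$ put
\begin{equation}\label{e:U}
(U_kf)(L)=\sum_{\substack{L\subseteq L'\subseteq\varpi^{-1}L\\ \dim\varpi^{-1}L/L'=k}}f(L').
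\end{equation}
Up to a central element these are the minuscule Hecke operators, so
\[
\cH(G,K,R)=R[U_0^{\pm1},U_1,\dots,U_{r-1}].
\]

\subsubsection*{Combinatorics}
Integer vectors are compared entrywise. We write $\one_I$ for the indicator vector of a set of indices, and $\omega_k=\one_{\{k+1,\dots,r\}}$.

\section{Combinatorics over $\F_2$}\label{s:walks}

\begin{definition}
A \emph{layer} is a set of vertices $(u,h^-,h^+)$, where the \emph{color} $u$ runs through a finite $\F_2$-vector space with at least four elements and $h^\pm\in\F_2$. In a \emph{tied} layer we impose $h^-=h^+$. In an untied layer we impose nothing, and either bit may be omitted. A \emph{link} from one layer to another is a relation between their vertices of one of two types:
\begin{itemize}
\item[(C)] $u\ne u'$, the two color spaces being equal;
\item[(H)] $h^++h'^-=b(u,u')$, where $b$ is bi-affine and its bilinear part is a perfect pairing.
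\end{itemize}
Take layers $V_1,\dots,V_l$ with a link from each to the next. A \emph{boundary condition} on $V_1$ is the empty condition, or $u\ne c$ for a fixed $c$, or $h^-=\varphi(u)$ for a fixed affine function $\varphi$. On $V_l$ we allow the same conditions with $h^+$. A \emph{walk} is a sequence of linked vertices in $V_1\times\dots\times V_l$ satisfying one given boundary condition at each end.
\end{definition}

\begin{theorem}\label{t:walks}
The simplicial complex formed by the subsets of walks has reduced integral homology only in degree $l-1$.
\end{theorem}

The proof is a variant of the recursive atom orderings of Bj\"orner and Wachs \cite{BW}.

\begin{proof}
Regard the condition on $V_l$ as a link to a fixed vertex of an extra layer $V_{l+1}$; this last link may also be the complete relation. For $A\subseteq V_t$ let $\Gamma A\subseteq V_{t+1}$ be the set of vertices linked to an element of $A$. Across a link of type (H), in either direction, a vertex $a$ is linked to the vertices whose relevant bit equals an affine function $\varphi_a$ of their color. Different colors of $a$ give different linear parts. Call $a,a'$ \emph{opposite} if $\varphi_a+\varphi_{a'}=1$. We first note that
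\begin{equation}\label{e:two}
\Gamma^2A=V_{t+2}\quad\text{if $A\subseteq V_t$ contains two colors.}
\end{equation}
If the link out of $V_t$ has type (C), then $\Gamma A=V_{t+1}$. Otherwise $\Gamma^2a=V_{t+2}$ for each $a$, unless $V_{t+1}$ is tied and both links have type (H). In that case $\Gamma^2a$ misses only the $w$ with $\varphi_w=\varphi_a+1$, and \eqref{e:two} follows.

Call $A\subseteq V_1$ \emph{good} if the first link is not of type (H), or $A$ has no opposite pair, or $A$ is \emph{symmetric}, meaning that it contains two colors and an opposite of each of its elements. The condition on $V_1$ defines a good set. Let $\mathcal C(A)$ be the augmented chain complex obtained when that condition is replaced by membership in $A$; it is zero if there are no walks. We show by induction on $l$ and then on $\#A$ that, for good $A$, it has homology only in degree $l-1$. This is clear if $l=1$ or $\#A\le1$.

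Otherwise split $A=A'\sqcup A''$ into smaller good sets. If the first link has type (H) and $A$ is symmetric, split by the value of $h^+$. In the other cases take $A''=\{a\}$. Put $D=\Gamma A'\cap\Gamma A''$. We claim that $D$ is good for $V_2,\dots,V_l$, and that
\begin{equation}\label{e:meet}
\Gamma^jD=\Gamma^{j+1}A'\cap\Gamma^{j+1}A''\qquad(0\le j<l).
\end{equation}
If the first link has type (C), then $D$ consists of all vertices whose color lies in some set of size at least two. The same holds in the symmetric case, where this is the set of colors at which the $\varphi_{a'}$, $a'\in A'$, do not all agree. In both cases $D$ is good and $\Gamma D=V_3$.

In the remaining case $D$ consists of the vertices of $\Gamma a$ with color in $\bigcup_{a'\in A'}\{\varphi_a=\varphi_{a'}\}$. So it contains two colors, and \eqref{e:meet} holds for $j\ge2$ by \eqref{e:two}. If $V_2$ is untied or the second link is not of type (H), then again $D$ is good and $\Gamma D=V_3$. Otherwise $D$ has at most one vertex of each color, so it is good. If $w\in\Gamma^2a\cap\Gamma^2a'$, then no two of $\varphi_a,\varphi_{a'},\varphi_w$ have sum $1$. Three such affine functions over $\F_2$ agree at some point, so $w\in\Gamma D$. This proves the claim.

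By \eqref{e:meet} we have $\mathcal C(A')\cap\mathcal C(A'')=\mathcal C(D)$, which has homology only in degree $l-2$. The Mayer--Vietoris sequence finishes the induction.
\end{proof}

\section{Lattice counting}\label{s:lattices}

\subsection{Bases of norm generators}
An orthogonal basis $v_1,\dots,v_r$ of $FL$ is a \emph{BONG} of $L$ if $v_1\in L$, the element $Q(v_1)$ generates the norm of $L$, and $v_2,\dots,v_r$ is a BONG of the projection of $L$ to $v_1^\perp$. Put $a_i=Q(v_i)$, $\rho_i=\ord a_i$ and $g_i=\rho_{i+1}-\rho_i$. The BONG is \emph{good} if $\rho_i\le\rho_{i+2}$ for all $i$. We record the classes of the $a_i$ by the sequence $d=(d_1,\dots,d_r)\in S^r$, where
\[
d_0=0,\qquad d_i=[(-1)^{i(i-1)/2}a_1\cdots a_i],\qquad x_i=d_{i-1}+d_{i+1}=[-a_ia_{i+1}].
\]
For $\rho\in\Z^r$, call $d\in S^r$ \emph{$\rho$-admissible} if $\ord a_i\equiv\rho_i\pmod2$ and
\[
g_i\ge-2e,\qquad g_i+\df(x_i)\ge0,\qquad g_i+g_{i+1}\ge0
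\]
for all $i$. Every lattice has a good BONG, and $\rho=\rho(L)$ is independent of its choice. A BONG determines its lattice. An orthogonal basis is a good BONG of some lattice, which we denote by $L(d,\rho)$, exactly when $d$ is $\rho$-admissible. For $p=2$ these facts are \cite[Corollary 2.6 and Lemmas 3.5, 3.6, 4.3, 4.6, 4.7]{B1}. For odd $p$ they are classical, since a BONG is then an orthogonal basis of $L$ with nondecreasing $\rho_i$.

Let $p=2$. For $1\le i<r$, Beli's invariant $\alpha_i=\alpha_i(d,\rho)$ is the minimum of $g_i/2+e$ and the numbers $\df(x_j)+\sum_{k=\min(i,j)}^{\max(i,j)}g_k$ for $1\le j<r$. It is nonnegative, and is an integer unless $g_i$ is odd and greater than $2e$. Since $g_i+g_{i+1}\ge0$, the vector $\alpha$ is the largest solution of
\begin{equation}\label{e:alpha}
\alpha_i\le g_i/2+e,\qquad\alpha_i\le g_i+\min(\df(x_i),\alpha_{i-1},\alpha_{i+1}),
\end{equation}
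where $\alpha_0=\alpha_r=\infty$. For $d,d'\in S^r$ and $0\le i<r$ put
\begin{equation}\label{e:eta}
\eps_j=d_j+d'_j,\qquad\eta_i=\sum_{j=1}^i\la\eps_j,x_j+\eps_{j-1}\ra.
\end{equation}

\begin{theorem}[{Beli \cite[Theorem 3.1]{B2}}]\label{t:beli}
Let $p=2$ and let $d,d'$ be $\rho$-admissible. Then $L(d,\rho)\cong L(d',\rho)$ if and only if the following hold: $\eps_r=0$ and $\eta_{r-1}=0$; $\alpha(d,\rho)=\alpha(d',\rho)$; $\df(\eps_i)\ge\alpha_i$ for $1\le i<r$; and $\eta_i=0$ whenever $\alpha_i+\alpha_{i+1}>2e$.
\end{theorem}

To compare with Beli's wording, put $h_i(d)=\sum_{j<i}\la d_j,d_{j+1}\ra$. This differs from the Hasse invariant of the space $[a_1,\dots,a_i]$ by a function of $i$ and $d_i$. We have $\eta_i=h_{i+1}(d)+h_{i+1}(d'_1,\dots,d'_i,d_{i+1})$, so $\eta_i=0$ says that $[a_1,\dots,a_{i+1}]$ represents $[a'_1,\dots,a'_i]$.

\subsection{Leading terms}
Here $p$ is arbitrary. Put $\sigma_i(L)=\rho_1+\dots+\rho_i$ for $\rho=\rho(L)$.

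\begin{lemma}\label{l:sigma}
The norm of $\bigwedge^iL$ is $\p^{\sigma_i(L)}$, and $\sigma_i(L)\le e+i\sigma_r(L)/r$.
\end{lemma}

\begin{proof}
Divide the indices of a good BONG into blocks: the pairs $\{j,j+1\}$ with $\rho_j>\rho_{j+1}$, and singletons. Each block is a BONG of a modular lattice. The orthogonal sum of these lattices has the same BONG as $L$, so it equals $L$. The first and last entries of $\rho$ on the block of $j$ are $\lambda_j+\delta_j$ and $\lambda_j-\delta_j$, with $0\le\delta_j\le e$. Both are nondecreasing in $j$, so $|\delta_j-\delta_i|\le|\lambda_j-\lambda_i|$. Also $\sigma_i=\lambda_1+\dots+\lambda_i$, plus $\delta_i$ if $\{i,i+1\}$ is a block. This gives the inequality.

The value $\sigma_i$ is attained at $v_1\wedge\dots\wedge v_i$. The scale of $\bigwedge^iL$ has order $\lambda_1+\dots+\lambda_i$. So for the lower bound we may assume that $\{i,i+1\}$ is a block, and consider only the exterior monomials $b_I$ in a basis adapted to the blocks. Let $I'$ be the symmetric difference of $I$ and $\{1,\dots,i-1\}$. It has odd size, so it meets some block in a single index $j$. Then
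\[
\ord Q(b_I)-(\lambda_1+\dots+\lambda_i)\ge\delta_j+\sum_{k\in I'}|\lambda_k-\lambda_i|\ge\delta_i.\qedhere
\]
\end{proof}

Let $\cF_\rho$ be the group of functions $S^r\to\Z$ that vanish off the $\rho$-admissible sequences and depend only on the class of $L(d,\rho)$. Say that $f\in\cS(X/K,\Z)$ has \emph{level} $\rho$ if on its support $\sigma_i(L)\ge\rho_1+\dots+\rho_i$ for all $i$, with equality for $i=r$. Its \emph{leading term} is then the element $d\mapsto f(L(d,\rho))$ of $\cF_\rho$.

\begin{proposition}\label{p:lead}
If $f$ has level $\rho$, then $U_kf$ has level $\rho+2\omega_k$, and the two leading terms are the same function on $S^r$. In particular $\cF_\rho\subseteq\cF_{\rho+2\omega_k}$.
\end{proposition}

\begin{proof}
Let $L\subseteq L'$ be as in \eqref{e:U}, and let $(v_i)$ be a good BONG of $L$. Put $v'_i=v_i$ for $i\le k$ and $v'_i=\varpi^{-1}v_i$ for $i>k$. Since $\bigwedge^iL\subseteq\varpi^{\max(0,i-k)}\bigwedge^iL'$, we have $z_i=v'_1\wedge\dots\wedge v'_i\in\bigwedge^iL'$. By Lemma \ref{l:sigma},
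\[
\sigma_i(L)\ge\sigma_i(L')+2\max(0,i-k),
\]
with equality for $i=r$. Suppose that equality holds for all $i$. Then each $z_i$ is a norm generator of $\bigwedge^iL'$, and hence primitive. So $v'_i$ lies in the projection of $L'$ away from $v'_1,\dots,v'_{i-1}$. It is a norm generator there, because $z_{i-1}\wedge y\in\bigwedge^iL'$ for all $y$ in that projection. Thus $(v'_i)$ is a BONG of $L'$ with orders $\rho(L')$. It is good, and it determines $L'$.

Conversely, suppose $(v'_i)$ is a good BONG of a lattice $L'$. We need $L\subseteq L'\subseteq\varpi^{-1}L$. Both inclusions are cases of this statement: if $L,L'$ have BONGs with $v_i\in\OO v'_i$, then $L\subseteq L'$. By induction on the rank, any $y\in L$ is $y'+tv'_1$ with $y'\in L'$ and $t\in F$. Dividing $Q(y)=Q(y')+2tB(y',v'_1)+t^2Q(v'_1)$ by $Q(v'_1)$ shows that $t$ is integral.
\end{proof}

Fix the parities of the $\ord a_i$, and let $\Omega\subseteq S^r$ be the set of sequences with these parities. For $\rho$ with the same parities, $\cF_\rho\subseteq\Z^\Omega$ depends only on $g$, and we call it $\cF_g$. It increases with $g$ and equals $\Z^\Omega$ for $g\gg0$.

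\begin{corollary}\label{c:crit}
Suppose that for each $\Omega$ there are $\#\Omega$ elements $b\in\cF_{g(b)}$ such that every $\cF_g$ is spanned by those with $g(b)\le g$. Then $\cS(X/K,R)$ is free of rank $\#S^r$ for every $R$.
\end{corollary}

\begin{proof}
Taking $g\gg0$ shows that the $b$ are linearly independent. Lift each $b$ to a function with that leading term. By Proposition \ref{p:lead}, the products of these lifts with the monomials in $U_0^{\pm1},U_1,\dots,U_{r-1}$ have leading terms forming a basis of $\bigoplus_\rho\cF_\rho$. For fixed $\sigma_r$ the $\sigma_i$ are bounded above by Lemma \ref{l:sigma}. So by descending induction these products form a $\Z$-basis of $\cS(X/K,\Z)$. Now tensor with $R$.
\end{proof}

\subsection{Separated lattices}

\begin{lemma}\label{l:sep}
Let $L=L_1\perp L_2$ with $L_1$ of rank $s$ and $\lmin(L_2)\ge\lmax(L_1)+2e+1$. Then $L$ and $s$ determine the classes of $L_1$ and $L_2$. Modulo $p$, the sum \eqref{e:U} may be restricted to the lattices $L'_1\perp\varpi^{-1}L_2$ if $k\le s$, and to the lattices $L_1\perp L'_2$ if $k\ge s$.
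\end{lemma}

\begin{proof}
The adjoint of $\varphi\in\Hom(L_1,L_2)$ lies in $4\varpi\Hom(L_2,L_1)$. Put $Y=\varphi-\varphi^*$. Then $(1+Y)(1-Y^2)^{-1/2}$ is an isometry of $L$. It is congruent to $1+\varphi$ modulo $\varpi$ and takes $L_1$ to the graph of $\varphi$. The subspace $L_2/\varpi L_2$ of $L/\varpi L$ is intrinsic, so every other choice of $L_1$ is such a graph. This proves the first statement. It also shows that $f(L')$ is constant on the orbits of the $p$-group $\Hom(L_1/\varpi L_1,L_2/\varpi L_2)$. The fixed points are the lattices listed.
\end{proof}

\section{Explicit models of leading terms}\label{s:models}

In this section $p=2$.

\begin{definition}
A \emph{depth} is a vector $n\in\{1,\dots,m\}^{r-1}$; put $n_0=n_r=m$. For $0\le i<r$, the \emph{edge} $i$ joins the indices $i$ and $i+1$. Its \emph{excess} is $n_i+n_{i+1}-m$, and it is a \emph{cut} if the excess is nonnegative. With the notation \eqref{e:eta}, write $d\sim_nd'$ if $\eps_i\in S^{n_i}$ for all $i$ and $\eta_i=0$ for all cuts $i$. For $1\le i<r$ put
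\[
\mu_i=\min\bigl(\nu(x_i),\,n_{i-1},\,n_{i+1},\,m-n_i\bigr),
\]
and put $\mu_0=\mu_r=0$. An index $1\le i<r$ is a \emph{tie} if $\mu_i=m-n_i$. This means that both edges at $i$ are cuts and $x_i\perp S^{n_i}$.
\end{definition}

Choose a splitting $S=S_1\oplus\dots\oplus S_m$ with $S^j=\bigoplus_{s>j}S_s$, and call the components of an element its \emph{digits}. Write $d_i=\bar d_i+t_i$, where the \emph{head} $\bar d_i$ consists of the first $n_i$ digits. The vector $\mu$ depends only on the heads. The bits $h_i^\pm=h_i(d)+\la t_i,d_{i\pm1}\ra$ satisfy
\begin{equation}\label{e:bits}
h_i^++h_{i+1}^-=\la\bar d_i,\bar d_{i+1}\ra+\la t_i,t_{i+1}\ra,\qquad h_i^-+h_i^+=\la t_i,x_i\ra.
\end{equation}

\begin{lemma}\label{l:states}
The relation $\sim_n$ is an equivalence relation. Its classes, which we call \emph{$n$-states}, are parametrized by the heads together with the bits $h_i^+,h_{i+1}^-$ at the cuts $i$. The only constraints on these data are
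\[
h_0^+=0,\qquad h_i^++h_{i+1}^-=\la\bar d_i,\bar d_{i+1}\ra\ \text{ at cuts},\qquad h_i^-=h_i^+\ \text{ at ties}.
\]
\end{lemma}

\begin{proof}
If $d,d'$ have the same heads and $i$ is a cut, then $\eta_i=h_i^+(d)+h_i^+(d')$. This gives the first statement, and shows that the data determine the state. The constraints hold by \eqref{e:bits}.

Fix the heads, and let $i-1<j$ be consecutive cuts. By \eqref{e:bits}, $h_i^-+h_j^+$ is a function of $t_i,\dots,t_j$ alone. If $j>i$, its quadratic part $\sum_{i\le k<j}\la t_k,t_{k+1}\ra$ is nonzero. If $j=i$, it is a linear function, nonzero unless $i$ is a tie. So outside the ties these sums can be prescribed independently.
\end{proof}

For an $n$-state $y$, let $[y]$ be its indicator function, and put
\[
g_i(y)=\begin{cases}2n_i-1&\text{if }x_i\notin S^1,\\2n_i-2\max(\mu_i,1)&\text{if }x_i\in S^1.\end{cases}
\]
In the second case $\mu_i=0$ only if $n_i=m$.

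\begin{proposition}\label{p:span}
For every state $y\subseteq\Omega$ we have $[y]\in\cF_{g(y)}$. Each $\cF_g$ is spanned by the $[y]$ with $g(y)\le g$.
\end{proposition}

\begin{proof}
Let $d\in y$ and $g=g(y)$. We have $g_i\ge-2e$ and $g_i\ge2(n_i-n_{i\pm1})$, and $\df(x_i)\ge2\mu_i-2$ gives $g_i+\df(x_i)\ge0$. So $d$ is admissible. Let $\beta_i$ be the smaller of $2e+\frac12$ and $2n_i-1$, with $2n_i-1$ replaced by $2n_i-2$ at ties.

We check that $\beta$ satisfies \eqref{e:alpha}. This is immediate if $x_i\notin S^1$ or $n_i=m$. Otherwise $g_i=2(n_i-\mu_i)$. At a tie, $g_i/2+e=2n_i-2$, and $\df(x_i),\beta_{i\pm1}\ge2\mu_i-2$. At other indices $g_i/2+e\ge2n_i-1$, and $\df(x_i),\beta_{i\pm1}\ge2\mu_i-1$, because a tie at $i\pm1$ forces $n_{i\pm1}\ge m-n_i>\mu_i$. Hence $\alpha\ge\beta$.

Now let $d'$ give a lattice isometric to that of $d$. By Theorem \ref{t:beli}, $\eps_i\in S^{n_i}$ for all $i$. Let $i\ge1$ be a cut. If the index $i$ is not a tie, then $\alpha_i+\alpha_{i+1}>2e$, so $\eta_i=0$. If it is a tie, then $i-1$ is a cut and $\eta_i=\eta_{i-1}$. By induction $d'\in y$, which proves $[y]\in\cF_{g(y)}$.

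For the second statement let $d$ be admissible for $g$, with invariant $\alpha$. Put $n_i=m$ if $\alpha_i\ge2e+1$, and $n_i=\lfloor\alpha_i/2\rfloor+1$ otherwise. In the latter case $2n_i-2\le\alpha_i\le2n_i-1$. Let $y$ be the $n$-state of $d$. Then $g_i(y)\le g_i$, by \eqref{e:alpha} and parity. Indeed, if $i$ is a tie, use $g_i\ge2\alpha_i-2e$. If it is not, then $n_i<m$, and either $x_i\notin S^1$ and $g_i\ge\alpha_i$, or one of $\df(x_i),\alpha_{i\pm1}$ is at most $2\mu_i-1$.

Every $d'\in y$ satisfies $\df(\eps_i)\ge\alpha_i$. The only case needing comment is $\alpha_i=2e+\frac12$. There $x_i\notin S^1$, $\eps_i\in\{0,\Delta\}$ and $\eta_{i-1}=\eta_i=0$, which forces $\eps_i=0$. It follows that $\alpha$ solves \eqref{e:alpha} for $d'$, so $\alpha(d')\ge\alpha$. Every edge with $\alpha_i+\alpha_{i+1}>2e$ is a cut, so if $\alpha(d')=\alpha$ then the two lattices are isometric. Thus $[y]\in\cF_g$ is the indicator of the isometry class of $d$, plus indicators of classes with larger $\alpha$. Descending induction on $\alpha$ completes the proof.
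\end{proof}

\section{Analysis of the Hecke module}\label{s:hecke}

\subsection{Case $p$ odd}
A lattice is determined by the scales, ranks and determinants of its Jordan components \cite[92:2]{OM}. So for $g\ge0$ the group $\cF_g$ consists of the functions of $d_r$ and of the $d_i$ with $g_i>0$, and otherwise it is zero. On $\Omega$ each $d_i$ takes two values; let $z_i$ be the indicator of one of them. The $2^r$ squarefree monomials in the $z_i$ satisfy Corollary \ref{c:crit}. This proves Theorem A for odd $p$.

\subsection{Case $p=2$ and $q\ge4$}
Fix $\Omega$ and a depth $n$. Let $\Omega_{n,\mu}\subseteq\Omega$ be the set of sequences with a given vector $\mu$. All $n$-states in it have the same $g(y)$, which we call $g(n,\mu)$. Put
\[
J=J(n,\mu)=\{1\le i<r:\ n_i\ge2,\ n_i>\mu_{i-1},\ n_i>\mu_{i+1}\}.
\]
For $I\subseteq J$ let $Z_I=Z_I(n,\mu)$ be the set of $(n-\one_I)$-states that meet $\Omega_{n,\mu}$. Pullback along the surjections $Z_I\to Z_{I\cup\{i\}}$, with the usual signs, gives a complex
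\begin{equation}\label{e:cx}
0\to\Z^{Z_J}\to\dots\to\bigoplus_{i\in J}\Z^{Z_{\{i\}}}\to\Z^{Z_\emptyset}\to C_{n,\mu}\to0,
\end{equation}
where $C_{n,\mu}$ is defined as the cokernel.

\begin{proposition}\label{p:exact}
The complex \eqref{e:cx} is exact, and $C_{n,\mu}$ is a free abelian group.
\end{proposition}

\begin{proof}
The complex is a direct sum over $z\in Z_J$. Fix $z$. We describe the elements of $Z_\emptyset$ inside $z$ by Lemma \ref{l:states}. The only digits of the heads not fixed by $z$ are the last digits $u_i\in S_{n_i}$ for $i\in J$. The definition of $J$ shows:
\begin{itemize}
\item[($*$)] if an edge of excess $0$ has one end in $J$, then its other end is not a tie.
\end{itemize}
There are four kinds of cuts for $n$.
\begin{enumerate}
\item[(a)] The edge is also a cut for $n-\one_J$. Then $z$ prescribes the bit at an end $i\in J$ as an affine function of $u_i$, and fixes the bit at an end outside $J$.
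\item[(b)] The excess is $1$ and both ends lie in $J$. The constraint on the two bits is a link of type (H).
\item[(c)] The excess is $0$ and exactly one end lies in $J$. By ($*$), the bit at the other end occurs only in the constraint of this edge, so we eliminate it.
\item[(d)] The excess is $0$ and both ends lie in $J$. By ($*$), the edge carries one bit subject to no constraint. We call it a \emph{spare bit}.
\end{enumerate}
By ($*$), a tie outside $J$ meets only cuts of kind (a), so its constraint is already satisfied.

For $i\in J$ let $\xi_i=(u_i,h_i^-,h_i^+)$, keeping only the bits on cuts of kinds (a)--(c). An element of $Z_\emptyset$ inside $z$ is given by the $\xi_i$ and the spare bits. Its image in $Z_I$ remembers exactly the $\xi_i$ with $i\notin I$ and the spare bits on edges with no end in $I$.

It remains to impose the value of $\mu$. On $z$, the $j$-th entry of this vector is either $\mu_j$ or $\mu_j+1$. The second value is possible only if $n_{j-1},n_{j+1},m-n_j>\mu_j$. In that case we must require the digits of $d_{j-1}$ and $d_{j+1}$ in $S_{\mu_j+1}$ to differ. This involves $u_i$, for $i=j\pm1\in J$, only if $n_i=\mu_j+1$, and then the edge between $i$ and $j$ has excess at most $0$. The requirement is a link of type (C), or a condition $u_i\ne c$, or is already decided by $z$.

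The conditions on $\xi_i$ from (a) and (b) come from edges of positive excess. So each $\xi_i$ is subject to at most one condition from its left and one from its right, and to $h_i^-=h_i^+$ at a tie. Therefore $J$ splits into independent sequences of linked layers with boundary conditions. There are $q\ge4$ colors unless $n_i=m$. In that case $i$ is linked to nothing, and the conclusion of Theorem \ref{t:walks} is trivial for it.

If there are no spare bits, our summand is the augmented cochain complex of a join of complexes of walks. By Theorem \ref{t:walks} its cohomology is free and lies in the top degree. In general, expand functions in squarefree monomials in the spare bits. A monomial occurs in $\Z^{Z_I}$ exactly when $I$ avoids the ends of its edges. Its part of the complex splits further according to the values of $\xi_i$ at those ends. Fixing these values turns links into boundary conditions, so the previous case applies to each piece.
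\end{proof}

\begin{proposition}\label{p:count}
We have $\sum_{n,\mu}\operatorname{rank}C_{n,\mu}=\#\Omega$.
\end{proposition}

\begin{proof}
Let $Y_n$ be the set of $n$-states in $\Omega$. For $I\subseteq\{i:n_i\ge2\}$ and $n'=n-\one_I$ we claim that
\[
Y_{n'}=\bigsqcup_{\mu:\ I\subseteq J(n,\mu)}Z_I(n,\mu).
\]
If $I\subseteq J(n,\mu)$, then $\mu_j=\min(\nu(x_j),n'_{j-1},n'_{j+1},m-n_j)$ on $\Omega_{n,\mu}$. This depends only on the $n'$-state, so the union is disjoint.

Given an $n'$-state, choose $d$ in it with $\sum_j\mu_j$ minimal, where $\mu$ is taken at depth $n$. Suppose that some $i\in I$ is not in $J(n,\mu)$. Then $\mu_j=n_i$ for some $j=i\pm1$. So $n_i+n_j\le m$, and the edge between $i$ and $j$ is not a cut for $n'$. As $q>2$, there is $\eps_i\in S^{n_i-1}$ such that $x_{i-1}+\eps_i$ and $x_{i+1}+\eps_i$, where defined, lie outside $S^{n_i}$. Since $(S^{n_j})^\perp\subseteq S^{n_i}$, there is $\eps_j\in S^{n_j}$ with $\la\eps_j,x_j+\eps_i\ra=\la\eps_i,x_i\ra$. Add $\eps_i$ to $d_i$ and $\eps_j$ to $d_j$. By \eqref{e:eta} the $n'$-state is unchanged. No entry of $\mu$ increases, and $\mu_j$ decreases. This contradiction proves the claim.

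By Proposition \ref{p:exact}, the sum of the ranks is $\sum_n\sum_I(-1)^{\#I}\#Y_{n-\one_I}$. This telescopes to $\#Y_{(m,\dots,m)}=\#\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem A(1) for $p=2$]
By Proposition \ref{p:span} we may regard $\Z^{Z_\emptyset}$ as a subgroup of $\cF_g$, where $g=g(n,\mu)$. We show that the relations defining $C_{n,\mu}$ lie in $\sum_{g'<g}\cF_{g'}$.

Let $i\in J$ and $z\in Z_{\{i\}}$. The corresponding relation is $[z]-\sum[y]$, summed over the $n$-states $y\subseteq z$ outside $\Omega_{n,\mu}$. The vector $g(z)$ agrees with $g$ except at $i$, where it is smaller. For each $y$ in the sum, $\mu(y)$ is obtained from $\mu$ by raising one or both of $\mu_{i\pm1}$ from $n_i-1\ge1$ to $n_i$. So $g(y)<g$ as well.

Lift a basis of each $C_{n,\mu}$ to $\cF_{g(n,\mu)}$. By Proposition \ref{p:span} and induction on $g$, the lifts with $g(n,\mu)\le g$ span $\cF_g$. There are $\#\Omega$ lifts by Proposition \ref{p:count}, so Corollary \ref{c:crit} applies.
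\end{proof}

\subsection{Case $q=2$}
Write $M_r=\cS(X/K,\F_2)$. We will find a relation $\sum_{k=1}^{r-1}U_kf_k=0$ in which $f_6\notin\sum_{k\ne0,6,r}U_kM_r$. Put
\[
W=S^e\cong\F_2^2,\qquad\gamma=\begin{cases}1&\text{if }e=1,\\4-2e&\text{if }e\ge2.\end{cases}
\]
Thus $\gamma$ is the least admissible value of $g_1$ for a binary lattice with $\nu(x_1)=e-1$. The first lemma plays the role of the straightening map of \cite{CZ}.

\begin{lemma}\label{l:ev}
For $d\in S^r$ and any $\rho\in\Z^r$ with matching parities there is a linear form $\ev_{d,\rho}$ on $M_r$ with the following properties.
\begin{enumerate}
\item $\ev_{d,\rho}(U_kf)=\ev_{d,\rho-2\omega_k}(f)$ for $1\le k<r$.
\item If $f$ has level $\rho$, then $d\mapsto\ev_{d,\rho}(f)$ is its leading term.
\item Adding an element $\eps\perp x_i$ to $d_i$ does not change $\ev_{d,\rho}$ in each of these cases:
\textup{(i)} $g_i=2e$ and $\eps=\Delta$;
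\textup{(ii)} $g_i=2e-1$ and $\eps\in W$;
\textup{(iii)} $g_i=\gamma$, $\nu(x_i)=e-1$ and $\eps\in S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ev_{d,\rho}(f)=(\prod_kU_k^{N_k}f)(L(d,\rho+2\sum_kN_k\omega_k))$ with all $N_k$ large. By Lemma \ref{l:sep} this is independent of the $N_k$, which gives (1). Proposition \ref{p:lead} gives (2).

For (3) take $N_k\gg N_i$ for $k\ne i$. Lemma \ref{l:sep} then reduces us to $r=2$. Let $P_j=L(d,\rho+2j\omega_1)$ for $j\ge0$, and let $U^*$ be the transpose of $U_1$, acting on formal sums of classes. By Theorem \ref{t:beli} the change of $d$ preserves the class of $P_0$. So it suffices to show that $(U^*)^jP_j=P_0$. In cases (i) and (ii), Lemma \ref{l:sep} gives $U^*P_j=P_{j-1}$ for $j\ge1$. This also covers (iii) for $e=1$.

Consider (iii) for $e\ge2$, and let $j\ge1$. Then $\alpha_1(P_j)=j+2$. Besides $P_{j-1}$, the lattice $P_j$ has two overlattices $P'$ of index $2$. Each $\varpi P'$ has the same norm as $P_j$, since all vectors of $P_j$ outside $\varpi P_{j-1}$ are norm generators. By the proof of Proposition \ref{p:lead}, $\varpi P'$ is the analogue of $P_{j+1}$ for another BONG of $P_j$. Write $U^*P_j=P_{j-1}+D_j$. By Theorem \ref{t:beli}, the two terms of $D_j$ cancel unless some $\eps\perp x_1$ has $\df(\eps)=j+2$. Call such $j$ \emph{branching}.

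Since $q=2$ and $\df(x_1)=2e-3$, the integer $1$ is not branching. The positive finite defects are $1,3,\dots,2e-1,2e$. So $2$ and $3$ are not both branching, and no three consecutive integers are branching. When we apply $U^*$ to $D_j$, the two copies of $\varpi^{-1}P_j$ cancel, leaving terms of the form $D_{j+1}$ up to homothety. Hence $(U^*)^{j-1}D_j=0$ for all $j\ge1$, as required.
\end{proof}

Fix $x^0\in S$ with $\nu(x^0)=e-1$, and put $\beta=4e+2+\gamma$. In rank $4$ we use the sequences
\begin{equation}\label{e:seq}
d=(w,\ z,\ x^0+w',\ 0),\qquad w,w'\in W,\quad z\in S.
\end{equation}
They have $x_1=x_3=z$ and $\nu(x_2)=e-1$. Let $w\wedge w'$ be the nonzero alternating form on $W$.

\begin{lemma}\label{l:four}
There are $\phi_1,\phi_2,\phi_3\in M_4$, supported on lattices with $\lmin=0$ and $\lmax=\beta$, with the following properties.
\begin{enumerate}
\item $\sum_kU_k\phi_k$ vanishes on all lattices with $\lmin=0$ and $\lmax=\beta+2$.
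\item $\phi_2$ is supported on the lattices with $g=(2e+1,\gamma,2e+1)$ and $d$ as in \eqref{e:seq} with $z\notin S^1$. Its value there is $w\wedge w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be the linear form on $W$ with kernel $\{0,\Delta\}$. Every linear form $\ell$ on $W$ with $\ell(\Delta)=1$ satisfies
\begin{equation}\label{e:det}
w\wedge w'=\ell(w)u(w')+u(w)\ell(w').
\end{equation}
Fix one such form $\ell_0$. Consider these five functions, extended by zero off the indicated sequences \eqref{e:seq}:
\[
\begin{array}{c|c|c|c|c}
&\text{support}&\text{value}&n&g\\\hline
\psi_1&z\notin S^1&\la w,z\ra u(w')&(e,2,e+1)&(2e-1,\gamma+2,2e+1)\\
\psi_2&z\notin S^1&w\wedge w'&(e+1,1,e+1)&(2e+1,\gamma,2e+1)\\
\psi_3&z\notin S^1&u(w)\la w',z\ra&(e+1,2,e)&(2e+1,\gamma+2,2e-1)\\
\psi'_1&z\in S^1&u(w)\ell_0(w')&(e+1,1,e+2)&(2e,\gamma,2e+2)\\
\psi'_3&z\in S^1&\ell_0(w)u(w')&(e+2,1,e+1)&(2e+2,\gamma,2e)
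\end{array}
\]
For these depths all edges are cuts, so $\la\eps_1,z\ra=\la\eps_3,z\ra=0$ within a state. Each function is therefore constant on $n$-states. By Proposition \ref{p:span} it defines a function on the lattices with $\rho_1=0$ and the listed $g$. Put $\phi_1=\psi_1+\psi'_1$, $\phi_2=\psi_2$ and $\phi_3=\psi_3+\psi'_3$.

Each lattice $L'$ in their supports has the form $\la a\ra\perp P'\perp\la b\ra$, where $\ord a=0<\lambda_2\le\lambda_3<\beta=\ord b$. Since $\rho_2<\min(2\lambda_2,\beta)$, the norm of $P'$ is that of $L'\cap\varpi^{\lambda_2}L'^\vee$ for every such decomposition. So any such decomposition gives a good BONG, and can be used to evaluate the $\phi_k$.

Let $\varpi L'\subseteq L\subseteq L'$ with $\lmin(L)=0$ and $\lmax(L)=\beta+2$. Any vector of $L$ on which $Q$ is a unit splits both $L$ and $L'$. The same argument applies to $L^\vee\subseteq\varpi^{-1}L'^\vee$ at the other end. Hence $L=\la a\ra\perp P\perp\la\varpi^2b\ra$, all contributing $L'$ split compatibly, and $\sum_k(U_k\phi_k)(L)$ equals
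\[
\phi_1(\la a\ra\perp\varpi^{-1}P\perp\la b\ra)+\sum_{[P':P]=2}\phi_2(\la a\ra\perp P'\perp\la b\ra)+\phi_3(\la a\ra\perp P\perp\la b\ra).
\]
We may assume that $L$ has a sequence of the form \eqref{e:seq}, so that $FP$ is anisotropic. A lattice $P'$ contributing to the middle sum has norm $\p^{2e+1}$ and the least possible gap $\gamma$. It is therefore the maximal lattice $\{v\in FP:Q(v)\in\p^{2e+1}\}$. Its sublattices of index $2$ are exactly the lattices $P$ in this plane with
\[
\rho(P)=(2e+1,\,2e+3+\gamma)\qquad\text{or}\qquad\rho(P)=(2e+2,\,2e+2+\gamma).
\]
For other $P$ all three terms vanish. For these $P$ the total is $\psi_1+w\wedge w'+\psi_3$, respectively $\psi'_1+w\wedge w'+\psi'_3$. Both are zero by \eqref{e:det}.
\end{proof}

We next adjoin vectors. Fix a linear form $\chi\colon S\to\F_2$ with $\chi(\Delta)=1$. For $f\in M_r$ supported on $\lmin\ge2e+1$, define $\Sigma f\in M_{r+1}$ by
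\[
(\Sigma f)(\la a\ra\perp N)=\chi(\det N)f(N)\qquad(a\in\OO^\times,\ \lmin(N)\ge2e+1),
\]
and by zero on other lattices. This is well defined by Lemma \ref{l:sep}. For $s<t$, call $f$ \emph{uniform of type $(s,t)$} if it is supported on the lattices $\la b\ra\perp N$ with $\ord b=s$ and $\lmin(N)\ge t$, and its value $f^0(N)$ there is independent of $b$.

\begin{lemma}\label{l:add}
Let $r\ge2$, and let $f\in M_r$ be supported on $\lmin\ge c$, where $c\ge2e+1$. For $1\le k\le r$ put $\partial_kf=U_k\Sigma f+\Sigma U_{k-1}f$.
\begin{enumerate}
\item $\partial_kf$ is supported on $\lmin\ge2$. It is zero if $c\ge2e+3$.
\item If $c=2e+2$, then $\partial_kf$ is uniform of type $(2,2e+2)$.
\item Let $f$ be uniform of type $(2e+2,4e+2)$. Then $\partial_kf=0$ for $k\ge2$. Moreover, there is $f'\in M_{r+1}$ supported on $\lmin\ge2$ such that $\partial_1f+U_1f'$ is supported on $\lmin\ge3$. Any upper bound for $\lmax$ on the support of $f$ also holds for $f'$.
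\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varpi L'\subseteq L\subseteq L'$ with $L'$ in the support of $\Sigma f$. If $Q$ takes a unit value at some $v\in L$, then $v$ splits $L$ and every such $L'$, so $\partial_kf(L)=0$. Otherwise $L=\OO\varpi v\perp N$ with $a=Q(v)$ a unit and $\lmin(N)\ge c$. If $c\ge2e+3$, then Lemma \ref{l:sep} restricts \eqref{e:U} to lattices $\OO\varpi v\perp N'$, on which $\Sigma f$ vanishes.

(2) For $L=\OO\varpi v\perp N$, the lattices in \eqref{e:U} that represent a unit are $\OO(v+y)+N'$. Here $N\subseteq N'\subseteq\varpi^{-1}N$, the quotient $\varpi^{-1}N/N'$ has dimension $k$, and $y$ runs through this quotient. Note that $Q(y)\in4\OO$. Put $Q_t=Q-tB(y,\cdot)^2$ for $t\in\OO$. The complement of $v+y$ is isometric to $(N',Q_t)$ with $t=(a+Q(y))^{-1}$. It has the same scale as $N'$, so only those $N'$ with $\lmin(N')\ge2e+2$ contribute.

For such $N'$ we claim that
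\begin{equation}\label{e:twist}
(N',Q_t)\cong(N',Q_{t'})\quad\text{if }(t-t')Q(y)\in4\p.
\end{equation}
By Hensel's lemma there is $\theta\in\frac12\OO$ with $2\theta+\theta^2Q(y)=(t'-t)/(1-t'Q(y))$. The map $x\mapsto x+\theta B(y,x)y$ pulls $Q_{t'}$ back to $Q_t$. It is congruent to the identity of $N'$ modulo $\varpi$, because $B(y,N')\subseteq4\p$. This proves \eqref{e:twist}. As $q=2$, we may now replace $t$ by $1$, and the result is independent of $a$.

(3) If $Q(y)\in4\p$, then $(N',Q_1)\cong N'$ by \eqref{e:twist}. Otherwise $\varpi y$ splits $N'$ as $\la b\ra\perp N_2$, and $(N',Q_1)\cong\la b(1-Q(y))\ra\perp N_2$. The class of $1-Q(y)$ is $\Delta$. So $f$ is unchanged, and $\chi(\det)$ changes by $1$. The contribution of $N'$ is therefore $f(N')\cdot\#\{y:Q(y)\notin4\p\}$. The map $y\mapsto Q(y)/4\bmod\p$ is linear on $\varpi^{-1}N/N'$, so this count is $0$ or $2^{k-1}$. Hence $\partial_kf=0$ for $k\ge2$.

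For $k=1$ the lattice $N'$ must be the kernel of this linear map on $\varpi^{-1}N$. Thus
\[
\partial_1f(\la\varpi^2a\ra\perp\la b\ra\perp\varpi N_2)=f^0(N_2)
\]
for $a\in\OO^\times$, $\ord b=2e+2$ and $\lmin(N_2)\ge4e+2$, and $\partial_1f$ vanishes elsewhere. For the same $a,b,N_2$ put
\[
f'(\la\varpi^2a\ra\perp\la\varpi^{-2}b\ra\perp N_2)=f^0(N_2),
\]
and put $f'=0$ elsewhere. This is well defined by Lemma \ref{l:sep}. If $\lmin(L)=2$ and $L'$ contributes to $(U_1f')(L)$, then $L=\OO x+\varpi L'$ with $\ord Q(x)=2$. So $L'=\OO x\perp N''$ and $L=\OO x\perp\varpi N''$, and $L$ determines $L'$. It follows that $U_1f'$ and $\partial_1f$ agree where $\lmin=2$.
\end{proof}

Multiplying all forms by a scalar commutes with the $U_k$. Let $\Theta$ be multiplication of the forms by $\varpi^{2e+2}$, followed by $\Sigma$.

\begin{proposition}\label{p:tower}
Let $r\ge2$, and let $f_1,\dots,f_{r-1}\in M_r$ be supported on lattices with $\lmin\ge0$ and $\lmax\le c$. Let $E''$ be the restriction of $\sum_kU_kf_k$ to the lattices with $\lmin=0$. For $t\ge4$ there are $\tilde f_1,\dots,\tilde f_{r+t-1}\in M_{r+t}$, supported on $\lmax\le c+t(2e+2)$, with
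\[
\tilde f_{k+t}=\Theta^tf_k,\qquad\sum_kU_k\tilde f_k=\Theta^tE''.
\]
\end{proposition}

\begin{proof}
Given an identity $\sum_{k\ge1}U_kf_k=E'+E''$, put $f_0=U_0^{-1}E'$. Then
\[
\sum_{k\ge0}U_{k+1}\Theta f_k=E'_{\mathrm{new}}+\Theta E'',
\]
where $E'_{\mathrm{new}}$ is the sum of the $\partial_{k+1}$ of the rescaled $f_k$. We repeat this step, applying Lemma \ref{l:add}. Passing from $E'$ to the rescaled $f_0$ raises all $\lambda_i$ by $2e$.

At the start $E'$ is supported on $\lmin\ge1$, so the first step is defined. By part (1), the new $E'$ is supported on $\lmin\ge2$. After the second step, $E'$ is uniform of type $(2,2e+2)$ by part (2), and the coefficients are uniform of type $(0,2e+2)$. So part (3) applies to every term of the third step. After adding its $f'$ to the first coefficient, we obtain an $E'$ supported on $\lmin\ge3$. In the fourth step $E'_{\mathrm{new}}=0$, by part (1) for $f_0$ and $f'$, and by part (3) for the other terms. It stays zero afterwards by part (3). Each step raises the bound for $\lmax$ by $2e+2$.
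\end{proof}

\begin{proof}[Proof of Theorem A(2)]
The ring $R$ has a quotient field of characteristic $2$. By base change and faithfully flat descent, it suffices to show that $M_r$ is not flat.

Apply Proposition \ref{p:tower} with $t=4$ to the functions of Lemma \ref{l:four}, and put $c=\beta+4(2e+2)$. We get functions in $M_8$, supported on $\lmax\le c$, for which $\sum_kU_k\tilde f_k$ is supported on $\lmax\le c+1$. Now pass to dual lattices, putting $f^\vee(L)=f(L^\vee)$. In rank $s$ we have $(U_kf)^\vee=U_0^{-1}U_{s-k}f^\vee$. So after multiplying the forms by $\varpi^c$ we are in the situation of Proposition \ref{p:tower} with $E''=0$. Apply it with $t=r-8$, dualize back, and undo the rescalings. The result is a relation
\[
\sum_{k=1}^{r-1}U_kf_k=0\quad\text{in }M_r.
\]
The function $f_6$ is obtained from $\phi_2$ by adjoining four vectors on the left and $r-8$ on the right, one at a time. It is supported on a single $\rho$. This has $(g_5,g_6,g_7)=(2e+1,\gamma,2e+1)$, and $g_j=2e+2$ at all other indices $j$, which we call \emph{outer}. The value of $f_6$ is that of $\phi_2$ on $a_5,\dots,a_8$, times one factor for each adjoined vector. That factor is a translate of $\chi$, evaluated on the product of the entries already present.

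If $M_r$ were flat, the relation would give
\begin{equation}\label{e:flat}
f_6=\sum_{1\le k<r,\ k\ne6}U_kf'_k\quad\text{for some }f'_k\in M_r.
\end{equation}

Let $a_5,\dots,a_8$ correspond to a sequence \eqref{e:seq} with $z\notin S^1$. The first factor is then $\chi(0)$, which is $0$ for a linear $\chi$. We therefore use $1+\chi$ in place of $\chi$ throughout the construction. This is allowed, since the proofs above use only the identity $\chi(x+\Delta)=\chi(x)+1$. The first factor is now $1$. Choose the adjoined entries successively so that all the other factors are $1$; this choice is independent of $w,z,w'$.

For $f\in M_r$ put
\[
\Phi f(w,z,w')=\sum_I\ev_{d+\Delta\one_I,\,\rho}(f),
\]
where $d\in S^r$ is the whole sequence and $I$ runs through the sets of outer indices. Adding $\Delta$ to $d_j$ multiplies $a_j$ and $a_{j+1}$ by $\Delta$. Each outer index joins one adjoined vector to the earlier entries. If $I\ne\emptyset$, the factor belonging to the last such vector with index in $I$ becomes $0$. So Lemma \ref{l:ev}(2) gives $\Phi f_6=w\wedge w'$.

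For outer $k$ we have $\Phi(U_kf'_k)=0$ by Lemma \ref{l:ev}(1) and (3)(i). Put $x=x^0+w+w'$, and restrict attention to the triples with $\la z,x\ra=0$. By (3)(iii), $\Phi(U_5f'_5)$ depends only on $(w,w')$ on this set. Let $\eps\in W\setminus\{0,\Delta\}$. Since $x\notin W$, there is $z\notin S^1$ orthogonal to both $x$ and $\eps$. So by (3)(ii) the function is invariant under $w\mapsto w+\eps$. These $\eps$ generate $W$, and hence $\Phi(U_5f'_5)$ depends only on $w'$. In the same way $\Phi(U_7f'_7)$ depends only on $w$. But $w\wedge w'$ is not the sum of a function of $w$ and a function of $w'$. This contradicts \eqref{e:flat}.
\end{proof}

\appendix

\section{Coefficients of characteristic zero}\label{app}

The following complement combines a theorem of Kato with the usual orbit analysis for symmetric spaces, as in \cite{Of}.

\begin{proposition}
For every $F$ and every $\Q$-algebra $R$, the module $\cS(X/K,R)$ is free of rank $\#S^r$.
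\end{proposition}

\begin{proof}
The $\Z[U_1,\dots,U_{r-1}]$-module $\bigoplus_g\cF_g$ lies in the finitely generated free module $\bigoplus_{g\ge-2e}\Z^\Omega$, and agrees with it for $g\gg0$. As in Corollary \ref{c:crit}, it follows that $\cS(X/K,\Z)$ is finitely generated, of rank at least $\#S^r$. Finitely generated projective modules over $\cH(G,K,\Q)$ are free \cite{Sw}. So it suffices to show that every fiber of $\cS(X/K,\CC)$ has dimension at most $\#S^r$.

Represent a character of the Hecke algebra by unramified characters $\chi_1,\dots,\chi_r$ of $F^\times$ with $|\chi_1(\varpi)|\le\dots\le|\chi_r(\varpi)|$. The normalized principal series $I(\chi)$ is then generated by its spherical vector. Under this condition, Kato \cite{Ka} shows that the Poisson integral identifies the linear dual of $I(\chi)$ with the Hecke eigenspace in functions on $G/K$. So the dual of the fiber is $\bigoplus_V\Hom_{\mathrm O(V)}(I(\chi),\CC)$, where $V$ runs through the quadratic spaces of dimension $r$.

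Let $P$ be the upper triangular Borel subgroup. Filter by the finitely many $P$-orbits on $X$. The orbit of $x$ contributes at most one dimension, and it contributes only if $\chi\delta_P^{1/2}=\delta_{P_x}$ on the stabilizer $P_x$. There are $\#S^r$ open orbits. Any other orbit contains a monomial matrix $x$ whose permutation is an involution $w\ne1$.

Let $\theta$ be the involution of $G$ with fixed group $\mathrm O(x)$. On the $\theta$-fixed diagonal matrices, the positive roots $\alpha$ with $\theta\alpha<0$ together contribute $1$ to $\delta_P$. Each pair of distinct positive roots $\{\alpha,\theta\alpha\}$ contributes one dimension to $P_x$. The fixed positive roots correspond to the transpositions of $w$, and contribute nothing to $P_x$. Hence
\[
\delta_P(t)=\delta_{P_x}(t)^2\prod_{i<w(i)}|t_i/t_{w(i)}|.
\]
So the orbit can contribute only if $\chi_i/\chi_{w(i)}=|\cdot|^{-1}$ whenever $i<w(i)$. Our ordering excludes this.
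\end{proof}

\end{document}
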